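\documentclass[aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Ghost-free stable Einstein static Universe in non-minimal kinetic coupled gravity and its minimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct closed Einstein static Universes in non-minimal kinetic coupled gravity that are ghost-free and linearly stable against scalar, vector and tensor perturbations of every wavelength. A single homogeneous scalar field with a positive kinetic term cannot achieve this. We therefore keep the form of the action and give the scalar four components, which wind once around the spatial three-sphere. When the modulus of the multiplet is fixed, we find necessary and sufficient conditions for stability. They can be met with a fluid $p=w\rho$ for every $w>0$, radiation included, and also without a fluid. The known stable solutions of the single-field theory need $0<w<1/9$ and have a scalar kinetic term of phantom sign. Stability persists for unconstrained fields with a quartic potential. For coupling $\kappa>0$ and any potential, the radius of a stable winding solution obeys $a_0^2>\kappa\,(3+2/\sqrt{1+3w})$, or $a_0^2>5\kappa$ without a fluid. These bounds are optimal for $w\le1$ and replace the condition $a_0^2>3\kappa$ of Atazadeh and Darabi. Away from resonances, nonlinear diagonal Bianchi IX perturbations stay small for longer than any inverse power of their amplitude.
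\end{abstract}

\maketitle

\section{Introduction}

Inflation does not by itself remove the initial singularity of standard cosmology. In the emergent Universe scenario \cite{EM}, the singularity is replaced by a closed Einstein static state that precedes inflation. Such a state can last without finely chosen initial data only if it is stable.

In general relativity with an ordinary perfect fluid it is not. The inhomogeneous adiabatic modes oscillate when the squared sound speed exceeds $1/5$ \cite{BEMT}, but the homogeneous mode grows, and so do Bianchi IX perturbations \cite{BY}. Graham \emph{et al.} \cite{SHU} stabilized the homogeneous mode with a phenomenological solid of negative pressure. With several matter components they removed the dipole mode by taking a quotient of the three-sphere.

Another option is to modify gravity by coupling the kinetic term of a scalar field to the Einstein tensor \cite{Am,Su}. This theory has second-order field equations and its own mechanism of inflation. Its spatially curved cosmologies were studied in \cite{SG}, and the quadratic action around them is contained in \cite{AK}.

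Atazadeh and Darabi \cite{AD} examined the static Universe of this theory with the scalar at rest. From the homogeneous scalar fluctuation they obtained $a_0^2>3\kappa/\varepsilon$, where $\kappa$ and $\varepsilon$ are the non-minimal and minimal kinetic couplings, and they read this as a minimal size of the Universe. However, their equation for the scale factor has a growing solution for $w>-1/3$, and the inhomogeneous modes rule out the remaining range \cite{HWY}. Huang, Wu and Yu \cite{HWY} let the scalar roll uniformly, with $\varepsilon=1$. By a partly numerical analysis they found real frequencies in all modes only for $0<w<1/9$, which excludes radiation (see \cite{HHCK} for a more general action). Equations (16) and (58) of \cite{HWY} show that these solutions have $a_0^2<\kappa$. There the time and space derivatives of the scalar both enter the action with the phantom sign.

We show that the same coupling supports a stable static Universe with all kinetic terms of propagating waves positive, if the scalar has four components and winds around space. This configuration is the one-texture Universe of Davis \cite{Davis}, which is unstable as a minimally coupled sigma model on a fixed static background \cite{Chen}. Self-gravitating static versions exist in the Einstein--Skyrme model \cite{ACZ,CPTZ}, but they are unstable for the physical sign of the Skyrme term. The kinetic coupling adds to the Friedmann equation a term of the Skyrme form with the opposite sign, and we prove that it can do so without introducing a ghost. We solve the linear stability problem on the full three-sphere in closed form and derive the sharp lower bound on $a_0$.

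Section~\ref{s2} introduces the action, and section~\ref{s3} gives the Friedmann equation and the static solutions. Scalar perturbations are treated in section~\ref{s4}, and vector and tensor perturbations in section~\ref{s5}. In section~\ref{s6} we combine the conditions, obtain the minimal size and discuss nonlinear homogeneous perturbations. Section~\ref{s7} concludes.

\section{Non-minimal kinetic coupled gravity with four scalars}\label{s2}

We take
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{M^2}{2}R-\frac12\left(\varepsilon g^{\mu\nu}+\kappa G^{\mu\nu}\right)h_{\mu\nu}-V(\phi)\right]+S_m,
\qquad h_{\mu\nu}=\sum_{A=1}^4\partial_\mu\phi^A\partial_\nu\phi^A ,
\end{equation}
where $M^2=1/8\pi$, $\varepsilon=\pm1$ and $\phi^2=\sum_A\phi^A\phi^A$. For one component this is the action of \cite{AD}, up to normalization. The kinetic term is a sum of single-field terms, so the field equations remain of second order. The scalars obey
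\begin{equation}
\left(\varepsilon g^{\mu\nu}+\kappa G^{\mu\nu}\right)\nabla_\mu\nabla_\nu\phi^A=V'(\phi)\,\phi^A/\phi .
\end{equation}
Matter is either absent or a perfect fluid with $p=w\rho$, $\rho>0$ and $w>0$.

We also consider the \emph{rigid model}, in which a Lagrange multiplier fixes $\phi$ at a constant value $f$. This is the $O(4)$ sigma model, and $V$ is then a cosmological term.

Our calculations use the fact that the Einstein tensor is the first variation of $L_{\rm EH}=\frac12\sqrt{-g}R$, as in the theory of disformal transformations \cite{ZKM}. Put $g_\tau=g+\tau h$. Up to a total derivative, the Lagrangian density in (\ref{action}) is
\begin{equation}\label{trick}
L=\Big[(M^2+\kappa\,\partial_\tau)L_{\rm EH}[g_\tau]-\varepsilon\,\partial_\tau\sqrt{-g_\tau}\Big]_{\tau=0}-V\sqrt{-g}+L_m .
\end{equation}
It therefore suffices to expand the Einstein--Hilbert action and the volume element.

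\section{Einstein static Universe and modified Friedmann equations}\label{s3}

\subsection{Effective Friedmann equations}

Label the points of the unit three-sphere by unit vectors $y^A\in\mathbb{R}^4$, and let $\gamma_{ij}$ be its metric. We set
\begin{equation}\label{ansatz}
ds^2=-N^2dt^2+a^2(t)\gamma_{ij}dx^idx^j,\qquad \phi^A=\phi(t)\,y^A .
\end{equation}
A rotation of space is compensated by a rotation of the multiplet, so this configuration is homogeneous and isotropic. Since $h=\dot\phi^2dt^2+\phi^2\gamma$, the metric $g_\tau$ follows from $N^2\to N^2-\tau\dot\phi^2$ and $a^2\to a^2+\tau\phi^2$. With $L_{\rm EH}=-3a\dot a^2/N+3Na$, equation (\ref{trick}) gives
\begin{align}
L&=\frac1N\left[-3\Big(M^2-\frac{\kappa\phi^2}{2a^2}\Big)a\dot a^2-6\kappa\phi\dot\phi\dot a+\frac12(\varepsilon a^3-3\kappa a)\dot\phi^2\right]-\frac{3\kappa a\dot a^2\dot\phi^2}{2N^3}-NU,\label{mini}\\
U&=a^3(V+\rho)+\frac32\varepsilon a\phi^2-3M^2a-\frac{3\kappa\phi^2}{2a},\qquad \rho=Ca^{-3(1+w)} .
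\end{align}
Varying $N$ and then setting $N=1$ yields
\begin{equation}
3M^2\Big(H^2+\frac1{a^2}\Big)=\frac{\dot\phi^2}{2}\Big[\varepsilon-3\kappa\Big(3H^2+\frac1{a^2}\Big)\Big]
+\frac{3\phi^2}{2a^2}\Big[\varepsilon+\kappa\Big(H^2-\frac1{a^2}\Big)\Big]-\frac{6\kappa H\phi\dot\phi}{a^2}+V+\rho .
\end{equation}
The second and third terms on the right are due to the winding.

\subsection{Einstein static Universe}

A static solution $a=a_0$, $\phi=f>0$ satisfies $U=\partial_aU=\partial_\phi U=0$. Define
\begin{equation}\label{defs}
\begin{gathered}
\mu=\frac{\kappa f^2}{2a_0^2},\qquad Z=\frac{f^2}{2}\Big(\varepsilon-\frac{3\kappa}{a_0^2}\Big),\qquad Y=\frac{f^2}{2}\Big(\varepsilon-\frac{\kappa}{a_0^2}\Big)=Z+2\mu,\\
W=a_0^2(\rho+p),\qquad \cG=M^2-\mu,\qquad \cF=M^2-3\mu .
\end{gathered}
\end{equation}
The three conditions become
\begin{equation}\label{bg}
\cG=Z+\frac W2,\qquad a_0^2\,[V(f)-p]=\frac W2-3\mu,\qquad a_0^2fV'(f)=-6Y .
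\end{equation}
The last one is dropped in the rigid model.

For $\kappa>0$ we use the dimensionless parameters
\begin{equation}\label{zr}
z=\frac Z\mu=\frac{\varepsilon a_0^2}{\kappa}-3,\qquad r=\frac W\mu .
\end{equation}
For $\varepsilon=1$, every pair $z>0$, $r\ge0$ gives a static solution, with
\begin{equation}\label{family}
a_0^2=(z+3)\kappa,\qquad \mu=\frac{M^2}{z+1+r/2},\qquad f^2=2(z+3)\mu .
\end{equation}
Equation (\ref{bg}) then fixes $V(f)$ and $V'(f)$, and leaves $V''(f)$ free.

\section{Stability analysis of the Einstein static Universe}\label{s4}

From now on we use units with $a_0=1$, unless $a_0$ is displayed. Harmonics on the three-sphere \cite{RO} are labelled by $n$, and we write
\begin{equation}
\lambda=n(n+2),\qquad s=\lambda-3 .
\end{equation}
The eigenvalue of $-D^2$ is $\lambda$ for scalars ($n\ge0$), $\lambda-1$ for transverse vectors ($n\ge1$) and $\lambda-2$ for transverse traceless tensors ($n\ge2$).

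We call the static Universe \emph{stable} if the following hold once the gauge freedom and auxiliary fields have been removed.
\begin{itemize}
\item[(a)] In every harmonic with $n\ge1$ the kinetic energy is positive definite and all squared frequencies are positive.
\item[(b)] All squared propagation speeds $\lim_{n\to\infty}\omega^2/\lambda$ are positive.
\item[(c)] The $n=0$ modes oscillate with real nonzero frequencies and no secular growth.
\end{itemize}
The vorticity of the fluid is frozen and is not counted as a propagating mode. No sign is demanded in (c), because the scale factor has negative kinetic energy already in general relativity. Under (a), each harmonic has a positive conserved energy and stays bounded for all time. The second-order integrability conditions of a closed static Universe \cite{NHB} only select a subset of these bounded solutions.

\subsection{One homogeneous field is not enough}

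Consider first one homogeneous field with constant $\dot\phi$, as in \cite{AD,HWY}. Its Lagrangian is (\ref{mini}) without the terms containing an undifferentiated $\phi$, apart from $V$. If $\dot\phi\ne0$, the field equation forces $V$ to be constant, and $J=\dot\phi(\varepsilon a^3-3\kappa a-3\kappa a\dot a^2)$ is conserved. If $\dot\phi=0$, then $\delta\phi$ decouples at linear order and we may put $J=0$. With $x=a^2$, the Friedmann equation reads
\begin{equation}
3\Big(M^2+\frac{\kappa\dot\phi^2}{2}\Big)\dot a^2+O(\dot a^4)=\frac{J^2}{2x(\varepsilon x-3\kappa)}+Vx+Cx^{-(1+3w)/2}-3M^2 .
\end{equation}
The bracket on the left is the kinetic coefficient of gravitational waves \cite{HWY}, so it must be positive. A static solution is a double zero of the right-hand side, which requires $J\neq0$ or $C>0$.

Where $\varepsilon x>3\kappa$, the right-hand side has a strictly positive second derivative, because the first and third terms, when present, have strictly convex logarithms. Hence $\dot a^2$ is, to leading order, a positive multiple of $(a-a_0)^2$, and the solution is exponentially unstable. Thus the inequality of \cite{AD}, which makes the scalar kinetic term positive, implies instability for one homogeneous field.

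\subsection{Quadratic action}

We return to the multiplet. For a small perturbation, $\phi^A/\phi$ is a diffeomorphism of the three-sphere at each time. As for elastic media \cite{ENW}, we choose spatial coordinates in which it is the identity. Then
\begin{equation}\label{h}
\phi^A=f(1+\eta)y^A,\qquad h=f^2\gamma+2f^2\eta\,\gamma+f^2(\eta^2\gamma+d\eta^2).
\end{equation}
Changes of the time coordinate remain as gauge freedom. Write
\begin{equation}
g_{00}=-(1+\alpha)^2,\qquad g_{0i}=N_i,\qquad g_{ij}=x\gamma_{ij}+q_{ij},
\end{equation}
where $x$ is a constant that will be set to $1$. Indices are moved with $\gamma_{ij}$, $q=q^i{}_i$, and integration over the unit sphere is understood.

The lapse is $1+\alpha+N_iN^i/2x$ to second order. To the same order the ADM decomposition gives
\begin{align}
L_{\rm EH}={}&3x^{1/2}(1+\alpha)+\frac{x^{-1/2}}{2}\Big[k_{ij}k^{ij}-k^2+3N_iN^i+(1+\alpha)(q+D_iD_jq^{ij}-D^2q)\Big]+\frac{x^{-3/2}}{2}(\cQ+2\cV),\label{EH}\\
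\sqrt{-g}={}&x^{3/2}(1+\alpha)+\frac{x^{1/2}}{2}\big[N_iN^i+(1+\alpha)q\big]+x^{-1/2}\,\cV .\label{vol}
\end{align}
Here
\begin{equation}
k_{ij}=\tfrac12\dot q_{ij}-D_{(i}N_{j)},\qquad k=k^i{}_i,\qquad \cV=\tfrac18q^2-\tfrac14q_{ij}q^{ij},
\end{equation}
and $\cQ$ is the quadratic part of $\int\sqrt{g^{(3)}}\,(R^{(3)}-2)$ at $g^{(3)}=\gamma+q$.

This functional is stationary at the unit sphere, so $\cQ$ is unchanged by $q_{ij}\to q_{ij}+2D_{(i}\xi_{j)}$. For $g^{(3)}=e^{2\psi}\gamma$ the functional equals $\int[e^\psi(6+2(D\psi)^2)-2e^{3\psi}]$. For transverse traceless $q_{ij}$ one has $\delta R^{(3)}_{ij}=\frac12(-D^2+6)q_{ij}$. Therefore
\begin{equation}\label{Q}
\cQ=2s\psi^2\quad\text{(scalar)},\qquad \cQ=0\quad\text{(vector)},\qquad \cQ=-\tfrac14\lambda\,q_{ij}q^{ij}\quad\text{(tensor)}.
\end{equation}

Potential flow of the fluid is described by $L_m=\sqrt{-g}\,p(\Xi)$, with $p\propto\Xi^{1+1/w}$, $\Xi^2=-g^{\mu\nu}\partial_\mu\theta\,\partial_\nu\theta$ and $\theta=t+v$. On the background $dp/d\Xi=W$ and $d^2p/d\Xi^2=W/w$. To second order,
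\[
\Xi=1+(1-\alpha)(\dot v-\alpha)-\tfrac12(N_i+D_iv)^2 .
\]
The quadratic part of $L_m$ is thus the background pressure times the quadratic part of (\ref{vol}), plus
\begin{equation}\label{Lf}
L_f=\frac W2\Big[q(\dot v-\alpha)-(N_i+D_iv)^2+\frac1w(\dot v-\alpha)^2\Big].
\end{equation}

Equation (\ref{trick}) is linear in $h$, so the three terms of (\ref{h}) can be treated separately. The first only shifts $x$, so for it $\partial_\tau=f^2\partial_x$. At $x=1$, equations (\ref{defs}) and (\ref{bg}) give
\begin{align*}
(M^2+\kappa f^2\partial_x)\,x^{-1/2}&=\cG, & (M^2+\kappa f^2\partial_x)\,x^{-3/2}&=\cF,\\
(V-p+\varepsilon f^2\partial_x)\,x^{1/2}&=\cG, & (V-p+\varepsilon f^2\partial_x)\,x^{-1/2}&=\cF-2Y .
\end{align*}
The part of the quadratic Lagrangian that is independent of $\eta$ is therefore
\begin{equation}\label{L0}
L_0=\frac{\cG}{2}\Big[k_{ij}k^{ij}-k^2+2N_iN^i+\alpha(D_iD_jq^{ij}-D^2q)\Big]+\frac{\cF}{2}\cQ+2Y\cV+L_f .
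\end{equation}
This is the whole Lagrangian in the rigid model, and in the vector and tensor sectors for any potential.

\subsection{Scalar perturbations}

Let $q_{ij}=2\psi\gamma_{ij}+2D_iD_jE$ and $N_i=D_iB$. For a normalized harmonic,
\begin{align}
\tfrac12(k_{ij}k^{ij}-k^2)&=-3\dot\psi^2+2\lambda\dot\psi(\dot E-B)-\lambda(\dot E-B)^2, & N_iN^i&=\lambda B^2,\nonumber\\
D_iD_jq^{ij}-D^2q&=4\lambda(\psi-E), & q&=6\psi-2\lambda E,\label{harm}\\
\cV&=\tfrac32\psi^2-\lambda\psi E-\tfrac12\lambda(\lambda-4)E^2 .\nonumber
\end{align}

The second term of (\ref{h}) acts on (\ref{EH}) and (\ref{vol}) as the shift $\psi\to\psi+\tau f^2\eta$. It contributes
\[
2\mu\Big\{[2\lambda(\dot E-B)-6\dot\psi]\dot\eta+\big[(2\lambda+3)\alpha+2s\psi+\tfrac12q\big]\eta\Big\}-\varepsilon f^2\eta\big(3\alpha+\tfrac12q\big).
\]
The third term multiplies the background tensor $\varepsilon g^{\mu\nu}+\kappa G^{\mu\nu}$ and gives $Z\dot\eta^2-Y(\lambda+3)\eta^2$. The potential gives $6Y\eta(\alpha+\frac12q)-\frac12f^2V''\eta^2$. The sum of these contributions is
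\begin{equation}\label{Leta}
L_\eta=Z\dot\eta^2-\big[Y(\lambda+3)+\tfrac12f^2V''\big]\eta^2+4\mu\Big\{[\lambda(\dot E-B)-3\dot\psi]\dot\eta+(\lambda\alpha+s\psi)\eta\Big\}+2Yq\eta .
\end{equation}

We shall see in section~\ref{s5} that $\cG>0$ is necessary, and we assume it here. Introduce
\begin{equation}
b=\frac{2\mu}{\cG},\qquad X=\psi+b\eta,\qquad u=X-E,\qquad T=Z+3\cG b^2,
\end{equation}
so that $\cF=\cG(1-b)$ and $\frac12q=\lambda u-sX-3b\eta$. Substitution in (\ref{L0}) and (\ref{Leta}) gives
\begin{equation}\label{Lfull}
L_0+L_\eta=\cG s\dot X^2-\cG\lambda\dot u^2+T\dot\eta^2+2\cG\lambda(\alpha u-B\dot u)-\cU_\phi+L_f ,
\end{equation}
where
\begin{align}
\cU_\phi={}&s[Y(\lambda+1)-\cF]X^2-2Y\lambda sXu+Y\lambda(\lambda-4)u^2\nonumber\\
&+2\eta\big[Y(2-b)(sX-\lambda u)-\cG b^2sX\big]+(d\lambda+\nu)\eta^2,\label{Uphi}\\
d={}&Y+\cG b^2(1+b),\qquad \nu=\tfrac12f^2V''+3Y(1+4b-b^2)-3\cG b^2(1+b).
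\end{align}
The Lagrangian (\ref{Lfull}) is invariant, up to a total derivative, under $\delta v=\chi$, $\delta\alpha=\dot\chi$, $\delta B=-\chi$. This is the residual freedom in the time coordinate.

Suppose a fluid is present. We fix the gauge completely by $v=0$. The fields $B$ and $\alpha$ are then auxiliary:
\begin{equation}
B=-\frac{2\cG}{W}\dot u,\qquad \alpha=-\frac wW\big[2Z\lambda u+W(sX+3b\eta)\big],
\end{equation}
where we used $2\cG-W=2Z$. Eliminating them leaves
\begin{equation}\label{Lred}
L_S=\cG s\dot X^2+\frac{2\cG Z}{W}\lambda\dot u^2+T\dot\eta^2-\cU,\qquad
\cU=\cU_\phi+\frac{w}{2W}\big[2Z\lambda u+W(sX+3b\eta)\big]^2 .
\end{equation}
This holds for all $n$. The variable $X$ drops out at $n=1$, and $u$ and $B$ drop out at $n=0$. Without a fluid, $\alpha$ and $B$ impose $u=0$ for $n\ge1$, and the result is (\ref{Lred}) with $u=0$, $\cU=\cU_\phi$ and $Z=\cG$.

In both cases the scalar sector is ghost-free exactly when $Z>0$. This is the inequality $\varepsilon a_0^2>3\kappa$ of \cite{AD}.

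Let $\cU_0$ denote $\cU$ at $\eta=0$, which is the potential of the rigid model. There are three cases.

\begin{itemize}
\item \emph{Homogeneous mode} ($n=0$). Here $L_S=-3\cG(\dot X^2-\omega_0^2X^2)$, with
\begin{equation}\label{om0}
\omega_0^2=\frac{Y-\cF-\frac32wW}{\cG}=\frac{8\mu-(1+3w)W}{2\cG}.
\end{equation}
The term $8\mu$ is the stabilizing effect of the non-minimal coupling.

\item \emph{Dipole mode} ($n=1$). This is a relative displacement of the fluid and the multiplet, and it is absent without a fluid. We have $\cU_0=3(6wZ^2/W-Y)u^2$, so the mode is stable if and only if
\begin{equation}\label{dip}
6wZ^2>YW .
\end{equation}

\item \emph{Higher modes} ($n\ge2$). With a fluid, the determinant of the form $\cU_0$ is $\lambda s\,\Delta(\lambda)$, where
\begin{equation}
\Delta(\lambda)=\Big[Y(\lambda+1)-\cF+\frac{wWs}{2}\Big]\Big[Y(\lambda-4)+\frac{2wZ^2\lambda}{W}\Big]-\lambda s\,(Y-wZ)^2 .
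\end{equation}
This is a quadratic polynomial in $\lambda$ with leading coefficient $2wY\cG^2/W$, and
\begin{equation}
\Delta(0)=-4Y\cG\,\omega_0^2,\qquad \Delta(3)=(4Y-\cF)\Big(\frac{6wZ^2}{W}-Y\Big).
\end{equation}
Assume $Y>0$, $\omega_0^2>0$ and (\ref{dip}). Then $Y>\cF$ by (\ref{om0}), so $\Delta(0)<0<\Delta(3)$. The larger root of $\Delta$ thus lies below $3$, and $\Delta>0$ for all $\lambda\ge3$. The coefficient of $u^2$ in $\cU_0$ is positive for $\lambda\ge8$. Hence $\cU_0$ is positive definite for every $n\ge2$. Without a fluid, $\cU_0=s(Y\lambda+\cG\omega_0^2)X^2$, and the same conclusion holds.
\end{itemize}
So for $Y>0$, stability of the two lowest harmonics implies stability of all the others.

As $n\to\infty$, the two values of $\omega^2/\lambda$ in the $(X,u)$ block have sum $w+Y/Z$ and product $wY/Z$. The squared speeds are therefore $w$ and $Y/Z$, and only the second occurs without a fluid. In canonically normalized variables the mixing with $\eta$ is $O(\sqrt\lambda)$. It leaves these speeds unchanged, and $\eta$ has squared speed $d/T$.

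As a check, take $f\to0$, so that $W\to2\cG$ and $\cF\to\cG$. The $(X,u)$ block decouples into $\omega^2=w(\lambda-3)-1$ and $\omega^2=(Y/Z)(\lambda-4)$. The first is the spectrum of general relativity \cite{BEMT}. The second is that of a test texture, with its unstable dipole \cite{Chen}.

\section{Vector and tensor perturbations}\label{s5}

For vector modes put $q_{ij}=2D_{(i}\xi_{j)}$ and $N_i=B_i$, both transverse. On a static background the Euler equation says that the transverse part $\varpi_i$ of the covariant fluid velocity is constant in time. It enters the field equations only through $T^{0i}$, which amounts to taking $L_f=-\frac12W(B_i-\varpi_i)^2$. Using $D_{(i}\xi_{j)}D^{(i}\xi^{j)}=\frac12s\,\xi^2$ in (\ref{L0}), we obtain, up to a constant,
\begin{equation}
L_V=\frac{\cG s}{4}(\dot\xi-B)^2+ZB^2+W\varpi B-Ys\,\xi^2 .
\end{equation}
For $Z>0$ the auxiliary field is $B=(\cG s\dot\xi-2W\varpi)/(\cG s+4Z)$. The terms containing $\varpi$ become a constant and a total derivative, so for $n\ge2$
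\begin{equation}\label{vec}
L_V=\frac{\cG Zs}{\cG s+4Z}\,\dot\xi^2-Ys\,\xi^2,\qquad \omega^2=\frac YZ\Big(s+\frac{4Z}{\cG}\Big).
\end{equation}
These modes are stable if and only if $Y>0$. For $n=1$, $\xi_i$ is a Killing vector and $q_{ij}=0$. Only the constant $B=-W\varpi/2Z$ remains, which describes a uniform relative rotation of the fluid and the multiplet.

For tensor modes, (\ref{Q}) and (\ref{L0}) give
\begin{equation}\label{ten}
L_T=\frac18\Big[\cG\,\dot q_{ij}\dot q^{ij}-(\cF\lambda+4Y)\,q_{ij}q^{ij}\Big],\qquad \omega^2=\frac{\cF\lambda+4Y}{\cG}.
\end{equation}
The absence of ghosts requires $\cG>0$, and a positive squared speed requires $\cF>0$. Together with $Y>0$, these conditions are also sufficient. For $\kappa=0$, $W=0$ and $n=2$ we find $\omega^2=12$, in agreement with the squashing equation of \cite{CPTZ} at vanishing Skyrme term.

\section{Stability region and minimal size}\label{s6}

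\subsection{The rigid model}

The necessary conditions found above include $\cG>0$, $Z>0$, $\cF>0$, $\omega_0^2>0$ and, with a fluid, (\ref{dip}). The condition $\omega_0^2>0$ forces $\kappa>0$. Then $Z>0$ forces $\varepsilon=1$ and implies $Y>0$, so by sections~\ref{s4} and \ref{s5} these conditions are also sufficient. In the variables (\ref{zr}), $Y=\mu(z+2)$ and $\cF=\mu(z+r/2-2)$. This proves our first result.

\emph{The static Universe of the rigid model is stable if and only if $\varepsilon=1$, $\kappa>0$ and the following holds.}
\begin{itemize}
\item \emph{With a fluid} ($r>0$):
\begin{equation}\label{window}
z>0,\qquad 2(2-z)<r<\min\left\{\frac{8}{1+3w},\ \frac{6wz^2}{z+2}\right\}.
\end{equation}
\item \emph{Without a fluid}:
\begin{equation}\label{five}
a_0^2>5\kappa .
\end{equation}
\end{itemize}
The lower limit on $r$ comes from the tensor modes. The two upper limits come from the homogeneous and dipole modes.

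For every $w>0$ and $z\ge2$, all sufficiently small $r>0$ are allowed. In particular, the ratio $\kappa/a_0^2$ can be arbitrarily small. An example with radiation is $z=3$, $r=2$, for which
\begin{equation}
a_0^2=6\kappa,\qquad f^2=\frac{12}{5}M^2,\qquad \rho=-V=\frac{3M^2}{10a_0^2}.
\end{equation}
With a fluid, no relation among the couplings is needed. Indeed $\partial_a^2U\ne0$ and $\partial_CU\ne0$, so $U=\partial_aU=0$ can be solved for $a_0$ and $C$ at all nearby couplings.

Without a fluid, $b=2\kappa/(a_0^2-3\kappa)$ lies in $(0,1)$, and the complete spectrum is
\begin{equation}\label{spec}
a_0^2\omega^2=\begin{cases}
(1+b)\,n(n+2)+2b, & \text{scalar, } n=0,2,3,\dots,\\
(1+b)(n+1)^2, & \text{vector, } n\ge2,\\
(1-b)\,n(n+2)+4(1+b), & \text{tensor, } n\ge2 .
\end{cases}
\end{equation}

\subsection{Unconstrained fields}

We now restore $\eta$ and show that every stable rigid solution stays stable when $V''(f)$ is finite and large. The vector and tensor sectors do not change, and $T$ and $d$ are positive.

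Suppose first that there is a fluid. With $P_1=sX$ and $P_2=\lambda u$, we have for $n\ge2$
\begin{equation}
\cU_0=Y(P_1-P_2)^2+\frac{w}{2W}(WP_1+2ZP_2)^2+\frac{4Y-\cF}{s}P_1^2-\frac{4Y}{\lambda}P_2^2 .
\end{equation}
Each of these forms is positive definite. So is their limit as $n\to\infty$, because $W+2Z\ne0$. Including $n=1$, where $P_1=0$, there is therefore a constant $c_0>0$ with $\cU_0\ge c_0(P_1^2+P_2^2)$ for all $n\ge1$. By (\ref{Uphi}) and (\ref{Lred}),
\begin{equation}
\cU=\cU_0+2\eta(c_1P_1+c_2P_2)+(d\lambda+\bar\nu)\eta^2,
\end{equation}
where the constants
\[
c_1=Y(2-b)-\cG b^2+\tfrac32wWb,\qquad c_2=3wZb-Y(2-b),\qquad \bar\nu=\nu+\tfrac92wWb^2
\]
do not depend on $n$. Hence $\cU$ is positive definite for all $n\ge1$ as soon as $\bar\nu>(c_1^2+c_2^2)/c_0$.

For $n=0$ the frequencies satisfy
\begin{equation}\label{hom2}
(\omega^2-\omega_0^2)(\bar\nu-T\omega^2)=3c_1^2/\cG .
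\end{equation}
The left side is a concave parabola in $\omega^2$ with maximum $(\bar\nu-T\omega_0^2)^2/4T$. There are two distinct roots in $[\omega_0^2,\bar\nu/T]$ if
\begin{equation}\label{heavy}
\bar\nu>T\omega_0^2+2|c_1|\sqrt{3T/\cG}\, .
\end{equation}
Both requirements on $\bar\nu$ hold when $V''(f)$ is large enough.

Without a fluid the threshold can be made explicit: $V''(f)\ge4/a_0^2$ is sufficient. In this case $f^2/2\cG\ge1$ and $Y=\cG(1+b)$, so
\[
\bar\nu/\cG\ge7+15b+6b^2-6b^3,\qquad c_1/\cG=2+b-2b^2\in[1,\tfrac{17}{8}],\qquad T/\cG=1+3b^2\le(1+b)^2 .
\]
For $n=1$ only $\eta$ is present, and its potential is positive. For $n\ge2$ we have $\cU_0\ge\cG P_1^2$ and $\bar\nu\ge7\cG>c_1^2/\cG$, so $\cU$ is positive definite. Finally, $\omega_0^2=2b$, and the left side of (\ref{heavy}) exceeds the right side by at least
\[
\cG\big[(7-4\sqrt3)+(13-6\sqrt3)b+(6+2\sqrt3)b^2-(12-4\sqrt3)b^3\big]>0 .
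\]

All these solutions are realized by the quartic potential
\begin{equation}\label{quartic}
V=V_0+\frac{g_4}{4}(\phi^2-\phi_*^2)^2 .
\end{equation}
For any $g_4>0$, equation (\ref{bg}) determines $V_0$ and $\phi_*$. Then $V''(f)=2g_4f^2-3(1-\kappa/a_0^2)/a_0^2$, which can be made as large as required. We have proved our second result.

\emph{Every static solution with $\varepsilon=1$ and $\kappa>0$ that obeys (\ref{window}) or (\ref{five}) is a stable solution of the unconstrained theory (\ref{action}) for all sufficiently large $V''(f)$, and in particular for a quartic potential.}

At finite $V''(f)$ this criterion is only sufficient. The reason is that the mixing in (\ref{hom2}) raises the lower homogeneous frequency and can replace the condition $\omega_0^2>0$.

\subsection{Minimal size}

Let $\kappa>0$ and let $V$ be arbitrary. The conditions $Z>0$ and $\cF>0$ do not involve $V''$. Condition (\ref{dip}) is still necessary, since a positive definite $\cU$ remains positive at $\eta=0$. With a fluid, stability therefore implies
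\[
z>0,\qquad 2(2-z)<r<\frac{6wz^2}{z+2},
\]
and hence $(1+3w)z^2>4$. Without a fluid, $\cF>0$ gives $z>2$.

Conversely, the interval (\ref{window}) contains a positive $r$ exactly when
\[
z>\frac{2}{\sqrt{1+3w}}\qquad\text{and}\qquad z>2-\frac{4}{1+3w}.
\]
For $w\le1$ the first right-hand side is at least $1$ and the second is at most $1$, so the first inequality implies the second. This gives our third result.

\emph{For $\kappa>0$ and every potential, a stable static solution of the form (\ref{ansatz}) has $\varepsilon=1$ and}
\begin{equation}\label{bound}
a_0^2>\kappa\left(3+\frac{2}{\sqrt{1+3w}}\right)\quad\text{with a fluid},\qquad a_0^2>5\kappa\quad\text{without a fluid}.
\end{equation}
\emph{For $0<w\le1$, and without a fluid, every radius that satisfies (\ref{bound}) occurs for a stable solution, both in the rigid model and with a potential (\ref{quartic}).}

The optimal constant is $3+\sqrt2$ for radiation and $4$ for a stiff fluid.

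\subsection{Nonlinear Bianchi IX perturbations}

Write $\gamma=\sum_i(\sigma^i)^2$ with left-invariant one-forms $\sigma^i$. Consider a stable solution of the rigid model, and the metrics
\begin{equation}
ds^2=-N^2dt^2+\sum_{i=1}^3a_i^2(t)(\sigma^i)^2
\end{equation}
with $\phi^A=fy^A$ and a comoving fluid. These are the configurations invariant under a compact group, generated by the left translations and the rotations by $\pi$ about the three axes, each combined with the matching rotation of $\phi^A$. They may therefore be inserted in the action \cite{Palais}.

By (\ref{trick}), the result for $N=1$ is an analytic Hamiltonian system with three degrees of freedom and the constraint $\cH=0$. Its normal modes are the $n=0$ mode and two $n=2$ tensor modes with a common frequency $\omega_g$. In terms of their actions, the quadratic Hamiltonian is
\begin{equation}
\cH_2=-\omega_0I_0+\omega_g(I_++I_-),\qquad \frac{\omega_g^2}{\omega_0^2}=\frac{8(3z+r-2)}{8-(1+3w)r}.
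\end{equation}
At fixed $r$ and $w$, the ratio $\omega_g/\omega_0$ is irrational for all but countably many $z$. Assume that it is irrational, and fix an integer $m\ge1$.

We use the Birkhoff normal form \cite{AKN}. Let $\zeta$ be the displacement from equilibrium in phase space. A monomial that fails to commute with $I_0$ or with $I_++I_-$ has a nonzero divisor $j_0\omega_0+j_g\omega_g$, with integers $(j_0,j_g)\ne(0,0)$. A canonical transformation $\zeta\to\zeta+O(|\zeta|^2)$ therefore removes all such monomials of degree at most $m+1$. In the new variables the positive quantity $I=I_0+I_++I_-$, which is comparable to $|\zeta|^2$, obeys
\[
|\dot I|\le{\rm const}\cdot I^{(m+2)/2}.
\]
If $I=O(\delta^2)$ initially, it remains $O(\delta^2)$ for a time of order $\delta^{-m}$.

With a fluid, the constraint changes $C$ by $O(\delta^2)$ for data of size $\delta$. This shifts the equilibrium and the frequencies by $O(\delta^2)$. The two tensor frequencies stay equal by symmetry, and the finitely many divisors used above stay away from zero. The estimate is thus unaffected, and we obtain the following.

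\emph{If $\omega_g/\omega_0$ is irrational, then for every $m$ there is a constant $t_m>0$ such that diagonal Bianchi IX perturbations of sufficiently small size $\delta$ remain $O(\delta)$ for $|t|\le t_m\delta^{-m}$.}

The same proof applies to the quartic model whenever $\omega_g$ and the two frequencies from (\ref{hom2}) are rationally independent. That arguments of this kind might give a static Universe a long lifetime was suggested in \cite{SHU}.

\section{Summary and Discussion}\label{s7}

Non-minimal kinetic coupled gravity admits a closed Einstein static Universe that is ghost-free and linearly stable in every harmonic. With one homogeneous field, the positivity condition $\varepsilon a_0^2>3\kappa$ of \cite{AD} leads to an instability. With four fields winding around space, the same condition excludes ghosts, and the coupling supplies the restoring force on the scale factor. For a fixed modulus, (\ref{window}) and (\ref{five}) give the exact stability region. It contains solutions for every $w>0$, whereas those of \cite{HWY} need $w<1/9$ and a phantom sign. Stability persists for a quartic potential, and (\ref{bound}) is the optimal bound on the radius for $w\le1$.

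Stability restricts the ratio $a_0^2/\kappa$ and does not determine $\kappa$ itself. If one chooses $\kappa=L_P^2$ as in \cite{AD}, the threshold $\sqrt3\,L_P$ becomes $(3+\sqrt2)^{1/2}L_P\simeq2.10\,L_P$ with radiation and $\sqrt5\,L_P$ without a fluid. The classical analysis is reliable for $a_0\gg L_P$, and the stable region includes this regime.

The construction has some costs. By (\ref{family}), $f$ is of the order of the Planck mass. The squared speed $Y/Z=(a_0^2-\kappa)/(a_0^2-3\kappa)$ exceeds one, as it does for a single field with $\kappa>0$, although it tends to one for $a_0^2\gg\kappa$. Our nonlinear estimate covers only homogeneous perturbations. Nonlinear inhomogeneous stability, decay by quantum tunneling \cite{MV} and the exit to inflation are not treated here and remain open.

\end{document}
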